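# Universal clusters of every size in two-dimensional fermionic mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in two dimensions a light atom with zero-range interactions binds any number $N$ of identical heavy fermions, provided the heavy-light mass ratio $\eta$ is large enough. For every $\delta>0$, and above an $N$-independent value of $\eta$, the $(N+1)$ cluster lies below its breakup threshold whenever $\eta\ge(2/C_T+\delta)N^2$. Here $2/C_T\approx1.074$ is fixed by the Townes soliton. This continues the known trimer, tetramer and pentamer to all sizes, and establishes for the exact Hamiltonian a condition previously obtained only in mean-field theory. We determine the leading exponential growth of the cluster energies. We also show that the energy is bounded uniformly in $N$ at every mass ratio, which answers an open question on the stability of the two-dimensional Fermi polaron.

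---

Few-body bound states indicate which correlations can dominate a quantum gas. For fermions, a basic question is how many identical particles a single atom of another species can hold against their Pauli pressure. The answer depends on the heavy-light mass ratio $\eta=m_f/m_a$, which covers a wide range in mixtures such as $^{40}$K-$^6$Li, $^{53}$Cr-$^6$Li and $^{173}$Yb-$^6$Li.

For the $(N+1)$ system of $N$ heavy fermions and one light atom, exact results have been obtained one size at a time. In three dimensions, universal clusters are known for $N=2,3,4$ [1–3]. In two dimensions (2D), a trimer appears at $\eta=3.34$ [4] and an excited tetramer at $\eta=5.0$ [5]. Liu, Peng and Cui found the ground state tetramer at $\eta=3.38$ and the pentamer at $\eta=5.14$ [6]. For large $N$, Givois, Tononi and Petrov predicted binding at $\eta>1.074N^2$, together with the cluster energies, from Thomas-Fermi theory with a perturbative correction [7]. Their approximations come without error bounds. Even a proof of the leading energy would not decide whether a given cluster is bound, since the last fermion changes $\ln|E|$ by a relative amount of only $1/N$.

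Less is known rigorously. Griesemer and Linden bounded the 2D energy uniformly in $N$ for $m_a/m_f>1.225$, and posed the case of arbitrary masses as an open problem [8]. The general lower bound grows exponentially with $N$ [8,9], and a recent bound for equal masses grows as $\sqrt N$ [10]. Frank and Seiringer have treated the related large-$N$ problem for planar bosons [11].

In this work, we prove three statements about the exact ground state energy $E_{N+1}$. Let $E_{2b}$ be the dimer binding energy. Let $C_T=\int_0^\infty Q^2r\,dr\approx1.862$, where the Townes profile $Q$ is the positive radial decaying solution of $-\nabla^2Q+Q=Q^3$. Put $\nu_*=\sqrt{C_T/2}\approx0.965$.

(A) For every $\delta>0$ there is an $\eta_0(\delta)$ such that, for all $N\ge2$,
$$E_{N+1}<E_N\qquad\text{if}\qquad \eta\ge\max\{\eta_0(\delta),\,(2/C_T+\delta)N^2\}.\tag{1}$$

(B) For all $N$ and all $\eta>0$,
$$L\equiv\ln\frac{|E_{N+1}|}{E_{2b}}\le33\left(\sqrt\eta+\frac1{\sqrt\eta}\right).\tag{2}$$

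(C) Call a pair $(\phi,n)$ admissible if $\int|\phi|^2=1$, $n\ge0$ and $\int n\le1$. Define
$$\mathcal K=\int|\nabla\phi|^2+2\pi\nu^2\!\int n^2,\qquad \mathcal V=\int n|\phi|^2,\qquad \Lambda(\nu)=\sup\frac{4\pi\mathcal V}{\mathcal K},\tag{3}$$
where the supremum runs over admissible pairs. If $\eta\to\infty$ and $N/\sqrt\eta\to\nu\in(0,\infty)$, then
$$L/N\to\Lambda(\nu).\tag{4}$$
If in addition $\nu<\nu_*$, then $\liminf E_{N+1}/E_N>1$.

The functional (3) is that of Ref. [7]. We first bound the exchange term of the integral equation, which gives (2). We then extract the structure of the exact ground state, which gives (4). Finally, we insert one more fermion into that state, which gives (1).

We use units $\hbar=2m_a=1$ and write $\varepsilon=1/\eta$ and $b=4\pi(1+\varepsilon)$. The light atom has position $y$ and momentum $p$. The fermions have positions $X=(x_1,\dots,x_N)$, and $T=-\sum_i\nabla_i^2$. Formally,
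$$H=H_0-gA^\dagger A,\qquad H_0=p^2+\varepsilon T,\tag{5}$$
where $A$ annihilates a fermion at the position of the light atom, so that $A^\dagger A=\sum_i\delta(y-x_i)$.

Let $K$ be the total momentum and $P$ the momentum of the fermions. In the frame of the light atom, $H_0=(K-P)^2+\varepsilon T$ and $A=\int d^2k\,f_k/2\pi$. Normal ordering gives
$$Ae^{-tH_0}A^\dagger=\frac{e^{-th}}{bt}-W_t,\qquad W_t=\int\frac{d^2k\,d^2q}{(2\pi)^2}\,f_k^\dagger\,e^{-t[(K-P-k-q)^2+\varepsilon(T+k^2+q^2)]}f_q .\tag{6}$$
These operators act on states of a dimer and $N-1$ spectator fermions, whose kinetic energy is $h=\varepsilon T+\varepsilon(K-P)^2/(1+\varepsilon)$. After renormalization of $g$, the operator in the integral equation at energy $E<0$ is
$$\Phi(E)=\frac1b\ln\frac{h-E}{E_{2b}}+\int_0^\infty e^{tE}W_t\,dt .\tag{7}$$

We use two established properties of the model. First, $H$ is defined by the following quadratic form [8,9]. A state of finite energy is $\Psi=\Psi_{\rm reg}+(H_0-E)^{-1}A^\dagger\xi$, with $\Psi_{\rm reg}$ in the Sobolev space $H^1$, and
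$$\langle\Psi,(H-E)\Psi\rangle=\langle\Psi_{\rm reg},(H_0-E)\Psi_{\rm reg}\rangle+\langle\xi,\Phi(E)\xi\rangle.\tag{8}$$
Thus $E\le E_{N+1}$ if and only if $\Phi(E)\ge0$. By scaling, $E_{N+1}\propto E_{2b}$.

Second, $H$ is the norm resolvent limit of Hamiltonians with short-range potentials [12]. We take square wells $V_\rho$ of radius $\rho\to0$ and fixed scattering length $a$, where $a^2E_{2b}=4(1+\varepsilon)e^{-2\gamma_E}$. This convergence preserves the bottoms of the spectrum and of the essential spectrum. By the HVZ theorem [13], the continuum in the center-of-mass frame therefore starts at $E_N$. Hence $E_{N+1}\le E_N$, and strict inequality implies a normalizable bound state.

Let $G_t(z)=e^{-z^2/4t}/4\pi t$ be the kernel of $e^{-tp^2}$. The Cauchy-Schwarz inequality in $y$ gives two elementary bounds,
$$\|Ae^{-tp^2/2}\Psi\|^2\le\sum_i\langle\Psi,G_{t/2}(y-x_i)\Psi\rangle,\qquad Ae^{-tH_0}A^\dagger\le Ae^{-tp^2}A^\dagger\le\frac N{4\pi t}.\tag{9}$$

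We now show that the Pauli principle bounds the exchange term independently of $N$. Insert $e^{-tq^2}=\int G_t(z)e^{iz\cdot q}d^2z$ for the recoil factor in (6), and use $f_qe^{-sT}=e^{-s(T+q^2)}f_q$. With $F_t(z)=\int d^2q\,e^{iq\cdot z-t\varepsilon q^2/2}f_q/2\pi$, this yields
$$W_t=e^{-t\varepsilon T/2}\int d^2z\,G_t(z)\,F_t(z)^\dagger e^{iz\cdot(K-P)}F_t(-z)\;e^{-t\varepsilon T/2}.$$
Writing $\xi_t=e^{-t\varepsilon T/2}\xi$, we obtain
$$|\langle\xi,W_t\xi\rangle|\le S_t(\xi)^2\equiv\int d^2z\,G_t(z)\|F_t(z)\xi_t\|^2 ,\tag{10}$$
where $S_t$ is a seminorm.

The function $\|F_t(z)\xi_t\|^2$ is the density of a one-body operator that lies between $0$ and $\|\xi_t\|^2$ and has kinetic energy at most $\langle\xi_t,T\xi_t\rangle$. The 2D Lieb-Thirring inequality, with the constant of Ref. [14], implies ${\rm Tr}(-\nabla^2\gamma)\ge4\int\rho_\gamma^2$ for $0\le\gamma\le1$. Since $\int G_t^2=1/8\pi t$,
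$$S_t(\xi)^2\le(32\pi t)^{-1/2}\,\|\xi_t\|\,\|T^{1/2}\xi_t\|.\tag{11}$$

Decompose $\xi=\sum_{j\in\mathbb Z}\xi^j$ into shells $T_j\le T<T_{j+1}$, with $T_j=e^{2j}$. On each shell,
$$S_t(\xi^j)^2\le e\,(T_j/32\pi t)^{1/2}e^{-t\varepsilon T_j}\|\xi^j\|^2,$$
and so
$$\int_0^\infty S_t(\xi^j)S_t(\xi^l)\,dt\le e\sqrt{\frac\eta{32}}\;\frac{\|\xi^j\|\,\|\xi^l\|}{\sqrt{\cosh(j-l)}} .$$
We have $\sum_{j}(\cosh j)^{-1/2}\le1+2\sqrt2/(\sqrt e-1)<5.4$. Summing over $j$ and $l$ therefore gives
$$\int_0^\infty S_t(\xi)^2dt\le2.6\sqrt\eta\,\|\xi\|^2.\tag{12}$$
By (7), $\Phi(E)\ge0$ whenever $\ln(|E|/E_{2b})\ge2.6\,b\sqrt\eta$. This proves (B).

From here on, $\eta$ is large and $\nu=N/\sqrt\eta$ is bounded. When $\nu$ converges to a positive number, the limit is used in (3). The letters $C,c$ denote positive constants independent of $N$, $\eta$ and the auxiliary parameters $\tau,\theta,\zeta,s$.

The sharp Gagliardo-Nirenberg inequality [15] reads $\pi C_T\int|\phi|^4\le\int|\nabla\phi|^2$ for normalized $\phi$. Together with $\mathcal V\le\|n\|_2\|\phi\|_4^2$, it gives
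$$\Lambda(\nu)\le\frac1{\nu\nu_*},\qquad\text{with equality for }\nu\ge\nu_* .\tag{13}$$
Equality is attained by $\phi\propto Q$ and $n=(\nu_*/\nu)\phi^2$.

To bound $L$ from below, choose units in which $E_{N+1}=-z$, with $z>0$ arbitrary. Let $\Psi_0$ be supported on momenta with $H_0\le\lambda$ and $T\le T_0$. Then $\xi_0=A\Psi_0$ has $h\le\lambda$ and $T\le T_0$. In $\langle\xi_0,\Phi(-z)\xi_0\rangle\ge0$, we use (11) for $t<\tau$ and (6) for $t>\tau$. We also use $\int_\tau^\infty e^{-tz}dt/t\le\ln(1+1/\tau z)$ and the Cauchy-Schwarz bound
$$\Big\langle\xi_0,A\frac{e^{-\tau(H_0+z)}}{H_0+z}A^\dagger\xi_0\Big\rangle\ge\frac{e^{-\tau(\lambda+z)}\|\xi_0\|^4}{\langle\Psi_0,(H_0+z)\Psi_0\rangle}.$$
The result is
$$L\ge\frac{b\,e^{-\tau(\lambda+z)}\|A\Psi_0\|^2}{\langle\Psi_0,(H_0+z)\Psi_0\rangle}-b\sqrt{\tau T_0}-\ln\Big[\Big(1+\frac\lambda z\Big)\Big(1+\frac1{\tau z}\Big)\Big].\tag{14}$$

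Take a bounded $n\ge0$ with $\int n=1$, and a real normalized $\chi$ with compact support in momentum. With $\chi_{x,k}(x')=e^{ik\cdot x'}\chi(x'-x)$, set
$$\gamma=\int_{k^2<4\pi Nn(x)}\frac{d^2x\,d^2k}{(2\pi)^2}\,|\chi_{x,k}\rangle\langle\chi_{x,k}| .$$
Then $0\le\gamma\le1$, its density is $N\,n*\chi^2$, and its kinetic energy is $2\pi N^2\int n^2+O(N)$. It is the density matrix of a mixture of $N$-particle Slater determinants [16], all with $T\le CN^2$. Let $\Psi_0$ be the product of $\phi(y)$ and one of these determinants. The determinant can be chosen so that the ratio in (14) is at least that of the mixture.

We apply (14) in two limits, both with $N\to\infty$. If $\nu$ has a positive limit, choose a nearly optimal pair in (3) whose $\phi$ has compact support in momentum, and take $\chi^2$ close to a delta function. Then $\lambda$ stays bounded, and we let $\tau,z\to0$ after $N\to\infty$.

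If $\nu\to0$, keep $n$ and $\chi$ fixed, and take $z=\nu^2$, $\lambda=2$ and
$$\phi(y)=\int_{|p|<1}\frac{d^2p}{(2\pi)^2}\frac{e^{ip\cdot y}}{p^2+\nu^2}.$$
Here $\phi(0)=\ln(1+\nu^{-2})/4\pi$, $|\phi(y)-\phi(0)|\le Cy^2$ and $\nu^2\|\phi\|^2\le1/4\pi$. For the mixture, $\|A\Psi_0\|^2$ is thus $N\phi(0)^2(1+o(1))$, and the denominator in (14) is $\phi(0)+O(1)$. We again let $\tau\to0$ last. The two choices give
$$\frac LN\ge\Lambda(\nu)-o(1)\quad(\text{positive limit}),\qquad \frac LN\ge(2-o(1))\ln\frac1\nu\quad(\nu\to0).\tag{15}$$

We next turn to the exact ground state, and fix the length unit by $E\equiv E_{N+1}=-1/N$. Let $\Psi$ be normalized, with $\|(H-E)\Psi\|$ arbitrarily small. We send this error to zero before all other limits and omit terms that vanish with it. Thus we do not assume that the $(N+1)$ system is bound. By (8), we may then put $\Psi=(H_0-E)^{-1}A^\dagger\xi$ and $\langle\xi,\Phi(E)\xi\rangle=0$. We write $\Pr$ for probabilities in $\Psi$.

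Replacing $E_{2b}$ by $e^tE_{2b}$ lowers the form by $t\|\xi\|^2/b$ and multiplies the ground state energy by $e^t$. Hence $t\|\xi\|^2/b\le(e^t-1)|E|$ for both signs of $t$. This gives $\|\xi\|^2=b/N$, a form of Tan's relation [17].

For $x>\lambda$ we have $x^{-2}\le4\int_0^\infty te^{-t(x+\lambda)}dt$. Combined with (9), this gives
$$\Pr(H_0-E>\lambda)\le8/\lambda .\tag{16}$$

Let $d(y)=\min_i|y-x_i|$ be the distance from the light atom to the nearest fermion. It satisfies
$$\Pr(d<s)\le C\sqrt N\,s,\qquad \Pr(d>6\sqrt N)\le2/9 .\tag{17}$$
For the first bound, note that a function with $p^2\le\lambda$ obeys $\sup|\phi|^2\le\lambda\|\phi\|^2/4\pi$. The set $\{d<s\}$ has area at most $\pi Ns^2$. So (16) gives $\Pr(d<s)\le C(N\lambda s^2+1/\lambda)$, and we optimize $\lambda$.

For the second bound, let $\chi(d)$ rise linearly from $0$ at $3\sqrt N$ to $1$ at $6\sqrt N$. There is no interaction on its support, so the IMS localization formula [13] gives
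$$|E|\,\|\chi\Psi\|^2\le\langle\chi\Psi,(H-E)\chi\Psi\rangle\le(1+\varepsilon)/9N.$$
Here and below, position-space calculations are made with the square-well Hamiltonian $H^\rho$ and the state $\Psi^\rho=(H^\rho+i)^{-1}(H+i)\Psi$. They pass to the limit because $\Psi^\rho\to\Psi$ and $H^\rho\Psi^\rho\to H\Psi$.

The central property of the ground state is that exchange at short times is small. For $0<\theta<1$,
$$\int_0^\tau|\langle\xi,W_t\xi\rangle|\,dt\le R(\tau,\theta)\equiv C\Big[\frac\tau{\theta\nu^2}+\frac{\theta^{9/10}}{\nu^{1/10}}+\frac1{N\theta^2\nu^2}\Big].\tag{18}$$

To prove this, let $\mathcal N$ count the spectators with $k^2>k_0^2\equiv8\eta/\theta N$. On states with $\mathcal N\ge\theta N$ we have $\varepsilon T\ge8$, and this persists after applying $A^\dagger$. On such states, (9) gives
$$\Phi(3E)-\Phi(E)=\int_0^\infty(e^{tE}-e^{3tE})Ae^{-tH_0}A^\dagger dt\le\int_0^\infty\frac{2t}N\,\frac{Ne^{-8t}}{4\pi t}\,dt\le\frac1{2b}.$$
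Scaling gives $\Phi(3E)\ge(\ln3)/b$, so $\Phi(E)\ge1/2b$ on these states.

Take a smooth partition $\chi_1^2+\chi_2^2=1$ in the variable $\mathcal N/\theta N$, with $\chi_2=0$ below $1$ and $\chi_1=0$ above $2$. The logarithm in (7) commutes with $\mathcal N$. The exchange term changes $\mathcal N$ by at most one, and its norm is bounded by (12). The IMS formula therefore yields
$$\frac{\|\chi_2\xi\|^2}{2b}\le\sum_{i=1,2}\langle\chi_i\xi,\Phi(E)\chi_i\xi\rangle\le\frac{C\sqrt\eta}{(\theta N)^2}\|\xi\|^2 .$$
By (12), the part of $\xi$ with $\mathcal N>2\theta N$ contributes at most the last term of (18) to $\int S_t^2dt$.

For the remaining part, split $F_t(z)$ at $|q|=k_0$. The low-momentum piece has squared norm at most $k_0^2/4\pi$, which gives the first term of (18). For the high-momentum piece we have both (11) and the bound from $G_t\le1/4\pi t$ and $\mathcal N\le2\theta N$. Its contribution to $S_t(\xi^j)^2$ is thus at most
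$$C\min\Big\{\frac{\theta N}t,\sqrt{\frac{T_j}t}\Big\}e^{-t\varepsilon T_j}\|\xi^j\|^2\le\frac{C(\theta N)^{9/10}(tT_j)^{1/20}}t\,e^{-t\varepsilon T_j}\|\xi^j\|^2 .$$
We sum over shells as before, now with the kernel $[\cosh(j-l)]^{-1/20}$. The result is $C(\theta N)^{9/10}\eta^{1/20}\|\xi\|^2$, which is the middle term. This proves (18).

Equation (18) allows us to replace the contact interaction by a smooth one. Define the truncated kinetic energy
$$I(\tau)=\langle\Psi,(H_0-E)e^{-\tau(H_0-E)}\Psi\rangle=\int_\tau^\infty e^{tE}\langle\xi,Ae^{-tH_0}A^\dagger\xi\rangle\,dt .$$
In $\langle\xi,\Phi(E)\xi\rangle=0$, use $h\ge0$, then (18) for $t<\tau$, and $W_t\ge-Ae^{-tH_0}A^\dagger$ for $t>\tau$. Together with (9), this gives
$$I(\tau)\ge\frac LN-R(\tau,\theta),\qquad I(\tau')-I(\tau)\le(1+\varepsilon)\ln\frac\tau{\tau'}\quad(\tau'<\tau).\tag{19}$$

We also introduce a smoothed state and a smoothed density,
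$$\Theta_\tau=e^{-\tau B}\Psi,\qquad B=H_0-E-\frac{p^2}2,\qquad n_\tau(y)=\frac1N\sum_iG_{\tau/2}(y-x_i)\le\frac1{2\pi\tau}.$$
Note that $I(\tau)=\langle\xi,Ae^{-\tau p^2/2}\Theta_\tau\rangle$ and $(H_0-E)/2\le B\le H_0-E$. Equations (9) and (16) then give
$$I(\tau)^2\le b\,\langle\Theta_\tau,n_\tau\Theta_\tau\rangle,\qquad\langle\Theta_\tau,H_0\Theta_\tau\rangle\le I(\tau),\qquad\|\Psi-\Theta_\tau\|^2\le16\tau .\tag{20}$$

The Thomas-Fermi energy enters through the following form inequality, valid for every $\delta>0$:
$$2\pi N^2\int n_\tau^2\,d^2y\le(1+\delta)T+C_{\delta,\tau}N .\tag{21}$$
To see this, divide the plane into squares of side $\ell$ with Neumann boundary conditions. By Weyl's law, $M$ fermions in a square have kinetic energy at least $2\pi(1-\delta')(M-M_0)_+^2/\ell^2$, where $M_0$ depends only on $\delta'>0$. Let $\varrho$ equal $(M-M_0)_+/\ell^2$ on each square. Then $T\ge2\pi(1-\delta')\int\varrho^2$.

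Let $G^+(x)$ be the maximum of $G_{\tau/2}$ within distance $\sqrt2\ell$ of $x$. Then $Nn_\tau\le G^+*\varrho+M_0\|G^+\|_1/\ell^2$. Multiplying by $Nn_\tau$ and integrating gives $N^2\int n_\tau^2\le\|G^+\|_1^2\int\varrho^2+O(N)$. Since $\|G^+\|_1\to1$ as $\ell\to0$, (21) follows.

Now let $\nu$ have a positive limit. We write $o(1)$ for terms that vanish as $\eta\to\infty$ at fixed $\tau$, and $o_\tau(1)$ for terms that vanish if $\tau\to0$ afterwards. Let $\phi_X$ be the function $\Theta_\tau(\cdot,X)$, normalized in $y$. Let $\mathbb E$ denote integration over $X$ with the weight $\int|\Theta_\tau|^2d^2y$, whose total is at most one.

Each pair $(\phi_X,n_\tau)$ is admissible, and $I(\tau)\le1/\tau$. Equations (3), (20) and (21) give
$$I(\tau)^2-o(1)\le4\pi\,\mathbb E\mathcal V\le\Lambda\,\mathbb E\mathcal K\le\Lambda I(\tau)+o(1).$$
Hence $I(\tau)\le\Lambda+o(1)$. Also $R(\tau,\sqrt\tau)=o_\tau(1)$, so (19) and (15) prove (4). The chain of inequalities is then nearly saturated. In terms of the deficit $\mathcal D=\mathcal K-g_*\mathcal V\ge0$, with $g_*=4\pi/\Lambda$,
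$$\Lambda-o_\tau(1)\le I(\tau)\le\Lambda+o(1),\qquad\mathbb E\mathcal K\le\Lambda+o(1),\qquad\mathbb E\mathcal D=o_\tau(1).\tag{22}$$

We now come to the binding mechanism. An extra fermion placed in an empty region of size $s$ costs a kinetic energy of order $\varepsilon/s^2$ and produces no exchange terms. It gains energy when the light atom visits that region, with a coupling of order at least $1/\sqrt\eta$. If the extra fermion fails to bind, the light atom must therefore avoid empty regions.

To make this precise, suppose that $E_{N+2}\ge E-\varepsilon/s^2$, where $1/\eta\le s\sqrt{|E|}\le6$. Let $v_z(X)$, with $z\in\mathbb R^2$, be real, bounded, symmetric Lipschitz functions, and put
$$\mathcal A=\sup_X\int(v_z^2+s^2|\nabla_Xv_z|^2)\,d^2z.$$
We claim that there is a radial probability density $\kappa$, supported within radius $s/4$, such that
$$\Big\langle\Psi,\,1_{d\ge s}\int\kappa(y-z)v_z^2\,d^2z\;\Psi\Big\rangle\le\frac{C\mathcal A}{\sqrt\eta\,s^2}.\tag{23}$$

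The trial state has three ingredients. The orbital $u$ is smooth, real, radial, normalized, of fixed shape, and supported within radius $s/8$. The hole is made by $w_z=\chi(d(z)/s)\,v_z$, where $\chi$ rises linearly from $0$ at $1/2$ to $1$ at $3/4$. The correlation factor $J(r)$ is of the Dyson-Jastrow type [18]. It equals the regular zero-energy solution in $V_\rho$ for $r<\sigma\equiv\varepsilon s$, and continues as the constant $1$ for $r\ge\sigma$. Thus
$$[-(1+\varepsilon)\nabla^2+V_\rho]J=-g_s\frac{\delta(r-\sigma)}{2\pi\sigma},\qquad g_s=\frac{2\pi(1+\varepsilon)}{\ln(a/\sigma)} .$$
By (2), $1\le\ln(a/\sigma)\le C\sqrt\eta$. Consequently $g_s\ge c/\sqrt\eta$, and $\int|J^2-1|\le C\sigma^2$ for small $\rho$.

Give the new fermion the position $x_0$, and take the state $U_z\Psi$ with
$$U_z=u(x_0-z)\,J(x_0-y)\,w_z(X).$$
It has exactly one fermion within $s/2$ of $z$. The $N+1$ terms produced by antisymmetrization thus have disjoint supports, and antisymmetrization leaves the Rayleigh quotient unchanged. The IMS formula gives
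$$\langle U_z\Psi,(H-E)U_z\Psi\rangle=\int|\Psi|^2\Big[|\nabla_yU_z|^2+\varepsilon|\nabla_{x_0}U_z|^2+V_\rho(x_0-y)U_z^2+\varepsilon|\nabla_XU_z|^2\Big].$$

Multiply the equation for $J$ by $u^2J$ and integrate by parts. The $x_0$ integral of the first three terms in the bracket becomes
$$w_z^2\Big[-g_s\kappa(y-z)+\varepsilon\!\int J^2|\nabla u|^2+\frac12\int(J^2-1)\nabla^2u^2\Big]\le w_z^2\Big[-g_s\kappa(y-z)+\frac{C\varepsilon}{s^2}\Big],$$
where $\kappa$ is the average of $u^2$ over circles of radius $\sigma$. Since $|\nabla_Xd|\le1$, the last term contributes at most $C\varepsilon(v_z^2/s^2+|\nabla_Xv_z|^2)$.

By assumption, the whole expression is at least $-(\varepsilon/s^2)\|U_z\Psi\|^2$. Integrating over $z$ gives
$$g_s\Big\langle\Psi,\int\kappa(y-z)w_z^2\,d^2z\;\Psi\Big\rangle\le C\varepsilon\mathcal A/s^2 .$$
If $d(y)\ge s$ and $|y-z|\le s/4$, then $w_z=v_z$. This proves (23).

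We need two choices of $v_z$. In the first, $v_z$ falls linearly from $1$ at $d(z)=3s$ to $0$ at $d(z)=4s$. Then $\mathcal A\le CNs^2$, and
$$\Pr(s\le d\le2s)\le C\nu .\tag{24}$$

In the second, $v_z^2=n_t(z)$ with $t\ge s^2$. Then $|\nabla_Xv_z|^2\le N^{-1}\sum_i|\nabla G_{t/2}^{1/2}(z-x_i)|^2$, so $\mathcal A\le C$. Since $\kappa$ is radial, $\kappa*G_{t/2}\ge e^{-s^2/32t}G_{t/2}$. Therefore
$$\langle\Psi,1_{d\ge s}\,n_t\Psi\rangle\le\frac C{\sqrt\eta\,s^2}.\tag{25}$$

We can now prove (A). If it failed, there would be a sequence with $\eta\to\infty$, $\limsup\nu<\nu_*$ and $E_{N+2}=E_{N+1}$. After passing to a subsequence, one of three cases holds.

(i) *$\nu\ln(2N)\to0$.* By (17), $d$ lies between $c/\sqrt N$ and $6\sqrt N$ with probability at least $1/2$. This range is covered by $C\ln(2N)$ intervals $[s,2s]$. Equation (24) gives $1/2\le C\nu\ln(2N)$, a contradiction. This case includes every fixed $N$.

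(ii) *$\nu\to0$ while $\nu\ln(2N)\ge c$.* Now $N$ grows faster than any power of $1/\nu$. With $\theta=\nu^{1/9}$ and $\tau'=\nu^{19/9}$, we have $R(\tau',\theta)\le C$. For $\tau=\nu^{1/3}$, Eqs. (15) and (19) give
$$I(\tau)\ge\Big(2-\frac{16}9-o(1)\Big)\ln\frac1\nu\to\infty .$$
By (20) and $n_\tau\le1/2\pi\tau$, it follows that $\|n_\tau^{1/2}\Psi\|\ge I(\tau)/\sqrt b-C\to\infty$.

On the other hand, take $s=\tau/\sqrt N$. By (17), the region $d<s$ contributes at most $C$ to $\langle\Psi,n_\tau\Psi\rangle$. By (25), the region $d\ge s$ contributes at most $C\nu^{1/3}$. This is again a contradiction.

(iii) *$\nu$ has a limit in $(0,\nu_*)$.* In this case the fermion cloud has an edge, and the light atom extends beyond it. We measure this by
$$Z_\zeta(\phi,n)=\int|\phi|^2\,(G_1*n)\,(1-n/\zeta)_+ .$$
We first show that, given $0<K_1<K_2$, there is a $c_1>0$ such that for every $\zeta>0$,
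$$Z_\zeta\ge c_1\quad\text{if } K_1\le\mathcal K\le K_2\text{ and }\mathcal D\text{ is small enough.}\tag{26}$$
The required smallness of $\mathcal D$ may depend on $\zeta$, but $c_1$ does not.

Take admissible pairs $(\phi_j,n_j)$ in this range of $\mathcal K$, with $\mathcal D\to0$. Then $\mathcal V$, $\|n_j\|_2$ and $\|\phi_j\|_4$ stay away from zero. By Lions' lemma [19], after translations and passage to a subsequence, $\phi_j\rightharpoonup\phi\ne0$ in $H^1$. We may also assume $n_j\rightharpoonup n$ in $L^2$ and $\omega_j\equiv2\pi\nu^2\|n_j\|_2^2\to\omega>0$.

By (3), $h_j=-\nabla^2-g_*n_j+\omega_j$ is nonnegative, and $\langle\phi_j,h_j\phi_j\rangle\to0$. Hence $h_j\phi_j\to0$ in $H^{-1}$. Local compactness of the Sobolev embedding then gives $(-\nabla^2-g_*n+\omega)\phi=0$. It follows that
$$0\le\mathcal D(\phi/\|\phi\|,n)=2\pi\nu^2\|n\|_2^2-\omega ,$$
so $n_j\to n$ strongly in $L^2$. For $r_j=\phi_j-\phi$ we now have $\int n_j|r_j|^2\to0$ and $\langle r_j,h_jr_j\rangle\to0$. Since $\omega>0$, this forces $r_j\to0$ in $H^1$. Thus, up to translations, the optimizers with $K_1\le\mathcal K\le K_2$ form a compact set in $H^1\times L^2$, and near-optimizers approach that set.

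For an optimizer, minimizing over $n$ gives $n=(g_*|\phi|^2-\mu)_+/4\pi\nu^2$, with a multiplier $\mu\ge0$. If $\mu=0$, then (13) would give
$$\int n=\frac1{\Lambda\nu^2}\ge\frac{\nu_*}\nu>1,$$
which is not allowed. This is where the constant in (1) enters.

Hence $\mu>0$ and $\int n=1$, and $\mu=g_*\mathcal V-4\pi\nu^2\int n^2$ depends continuously on the optimizer. Since $n=0$ wherever $g_*|\phi|^2<\mu$, every $\zeta$ satisfies
$$Z_\zeta\ge\int|\phi|^2(G_1*n)\,(1-g_*|\phi|^2/\mu)_+ .$$
The right side is positive, because a nonzero $H^1$ function has $0<|\phi|^2<\mu/g_*$ on a set of positive measure. It is also continuous, so it has a minimum $2c_1>0$ on the compact set. Continuity of $Z_\zeta$ in $H^1\times L^2$ now proves (26).

To apply (26), we need a fixed weight of configurations in a fixed range of $\mathcal K$. For $\tau<\tau_1$,
$$(e^{-\tau B}-e^{-\tau_1B})^2\le e^{-\tau(H_0-E)}-e^{-2\tau_1(H_0-E)},$$
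and therefore
$$\|H_0^{1/2}(\Theta_\tau-\Theta_{\tau_1})\|^2\le I(\tau)-I(2\tau_1).$$
By (22), the upper limit of the right side as $\eta\to\infty$ tends to zero with $\tau_1$, uniformly in $\tau$. Equations (3) and (21) also give $4\pi n_{\tau_1}\le(\Lambda+o(1))H_0+o(1)$. Using (20) at $\tau_1$ and the triangle inequality, we can thus fix $\tau_1$ so that
$$\langle\Theta_\tau,n_{\tau_1}\Theta_\tau\rangle\ge\Lambda^2/8\pi$$
for every $\tau<\tau_1$ and sufficiently large $\eta$.

Since $n_{\tau_1}\le1/2\pi\tau_1$, the configurations with $\mathcal V(\phi_X,n_{\tau_1})\ge\Lambda^2/16\pi$ have weight at least $3c_0\equiv\tau_1\Lambda^2/8$. For them, $\mathcal K(\phi_X,n_\tau)\ge\mathcal K(\phi_X,n_{\tau_1})\ge\Lambda/4$.

By (22) and Markov's inequality, the configurations with $\mathcal K>2\Lambda/c_0$ have weight at most $c_0$. For small $\tau$, so do those whose $\mathcal D$ is too large for (26). We apply (26) to the rest, with $K_1=\Lambda/4$ and $K_2=2\Lambda/c_0$. Using $G_1*n_\tau=n_{2+\tau}$, we find
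$$\langle\Theta_\tau,1_{n_\tau<\zeta}\,n_{2+\tau}\Theta_\tau\rangle\ge c_0c_1 .\tag{27}$$
The constants $c_0$ and $c_1$ are independent of $\zeta$ and $\tau$.

Finally, a region of low density is mostly empty. Set $s^2=1/(\sqrt\zeta N)$, so that $s^2<\tau$ for large $N$, and divide the plane into squares of side $\sqrt\tau$. If a square contains a point with $n_\tau<\zeta$, then at most $CN\zeta\tau$ fermions lie within $3\sqrt\tau$ of that point. The set $\{d<s\}$ then fills at most a fraction $C\sqrt\zeta$ of the square.

By the Hölder and Sobolev inequalities, the integral of $|\phi|^2$ over this subset is at most $C\zeta^{1/4}$ times the integral of $|\phi|^2+\tau|\nabla\phi|^2$ over the square. Summing over squares and using $\tau I(\tau)\le1$, we see that the region $d<s$ contributes at most $C\zeta^{1/4}$ to (27).

Since $n_{2+\tau}\le1/4\pi$, Eq. (20) lets us replace $\Theta_\tau$ by $\Psi$ at a cost $C\sqrt\tau$. Comparison with (25) gives
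$$c_0c_1-C\zeta^{1/4}-C\sqrt\tau\le C\nu\sqrt\zeta .$$
This fails if we choose first $\zeta$ small, then $\tau$ small, and then $\eta$ large. The proof of (A) is complete.

In case (iii) we assumed only that $E_{N+2}\ge E-\varepsilon/s^2$, and $\varepsilon/s^2=\nu^2\sqrt\zeta\,|E|$. The extra fermion is therefore bound by a fixed fraction of $|E|$. This completes the proof of (C).

We remark that $\nu_*$ is the exact boundary of the range in which every added fermion gains a finite fraction of the energy. For $\nu\ge\nu_*$, Eqs. (4) and (13) give
$$L=(1/\nu_*+o(1))\sqrt\eta\approx1.036\sqrt\eta ,$$
independently of $\nu$. Since $L$ is nondecreasing in $N$, we have $E_{N+1}/E_N=1+o(1)$ for all but $o(\sqrt\eta)$ of the integers between $\nu_*\sqrt\eta$ and $\nu\sqrt\eta$. The same formula shows that the growth $\sqrt\eta$ in (2) is optimal at large mass ratio.

To summarize, the 2D trimer, tetramer and pentamer begin an infinite sequence of universal clusters. At large mass ratio, every cluster with $N\le(\nu_*-o(1))\sqrt\eta$ is bound, with no size missing. The leading exponent of the energy is given by (3), and the energy is bounded uniformly in $N$ at every mass ratio.

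Two questions remain open. The proof uses compactness and gives no numerical value of $\eta_0$, so it does not locate the hexamer threshold or decide whether a particular laboratory mixture reaches it. It also does not exclude weakly bound additional fermions beyond $N=\nu_*\sqrt\eta$. Excluding them would make the sufficient condition (1) asymptotically necessary as well.
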